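# Topological characteristic factors for all polynomial configurations in minimal $\mathbb Z^k$-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find topological characteristic factors for every polynomial configuration in every minimal $\mathbb Z^k$-system. They are defined by directional cubes. No product structure, transitivity hypothesis or condition on degrees is needed. The result contains the theorem of Cai and Shao on products of minimal systems. It also characterizes joint transitivity for arbitrary polynomial iterates.

## 1. Introduction

Throughout, $G=\mathbb Z^k$ acts minimally by homeomorphisms $T^g$ on a compact metric space $X$. Let $p_1,\dots,p_d:\mathbb Z^m\to G$ be polynomial maps with rational coefficients. Put $p_0=0$ and
$$L_x=\overline{\{(T^{p_1(n)}x,\dots,T^{p_d(n)}x):n\in\mathbb Z^m\}}.$$
The problem is to find small factors $\pi_j:X\to Y_j$ such that, for a residual set of $x$, the set $L_x$ is *saturated*, that is, a union of fibres of $\pi_1\times\dots\times\pi_d$.

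### Previous results

Extending Glasner [G], Cai and Shao [CS, Theorem 6.1] treated $T^n,\dots,T^{dn}$ with $T=T_1\times\dots\times T_r$ on a product of minimal systems. Such a product is a minimal $\mathbb Z^r$-system. They showed that, up to proximal extensions, the PI factors of order $d$ are characteristic, and that order $d-1$ suffices if $T$ is transitive.

The strongest later results I know of are the following, all up to almost one-to-one extensions.

* **One transformation.** The $\infty$-step pronilfactor is characteristic for progressions (Glasner–Huang–Shao–Weiss–Ye [GHSWY]) and for polynomials (Qiu [Q], Huang–Shao–Ye [HSY]). Ye and Yu [YY] bounded the step.
* **Products.** Qiu, Xu, Ye and Yu [QXYY] replaced the PI factors of [CS] by the $d$-step pronilfactors. Wu and Yu [WY] obtained pronilfactors for polynomial powers of $T_1\times\dots\times T_r$.
* **Commuting transformations.** Álvarez treated the progressions $g,2g,\dots,dg$ with $g\in G$ [A1]. In [A2] he treated *transitive* commuting transformations along polynomials of *distinct degrees*, and related families defined by degree conditions.

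Pronilfactors cannot suffice in general. Let $Y$ be a nontrivial weakly mixing minimal system, let $\mathbb Z^3$ act coordinatewise on $X=Y^3$, and take $p_1(n)=(0,n,n)$ and $p_2(n)=(n,0,n)$. All pronilfactors are trivial, but $L_x\neq X^2$ for every $x$.

### The factors

Let $\mathcal B$ be the complete Boolean algebra of regular open subsets of $X$. Its operations are $\cap$, $\ \neg U=X\setminus\overline U$, and $\bigvee U_i=\operatorname{int}\overline{\bigcup U_i}$.

A *Boolean factor* is a $G$-invariant subfamily $\mathcal Y\subset\mathcal B$ closed under $\neg$ and arbitrary joins. The *hull* $U^{\mathcal Y}$ is the smallest member of $\mathcal Y$ containing $U$. A factor map $\pi:X\to Y$ gives the Boolean factor
$$\mathcal B_Y=\{\operatorname{int}\overline{\pi^{-1}O}:O\subset Y\text{ open}\}.$$

For a tuple $\mathbf H=(H_1,\dots,H_s)$ of subgroups of $G$, and $U\in\mathcal B$, put
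$$D_{\mathbf H}(U)=\bigvee_{h\in H_1\times\dots\times H_s}\ \bigcap_{\epsilon\in\{0,1\}^s\setminus\{0\}}T^{-\epsilon\cdot h}U .$$
Let $\mathcal Z_{\mathbf H}$ consist of all joins of such sets. It is a Boolean factor (Lemma 2). For example, $\mathcal Z_{(H)}$ consists of the $H$-invariant regular open sets. These factors are topological analogues of Host's factors [H], built from the directional cubes of [DS, CDM].

For $i\ne j$ in $\{0,\dots,d\}$, let $H_{ij}$ be the subgroup generated by all $(p_i-p_j)(n)-(p_i-p_j)(0)$. Let $\mathbf H_j=(H_{ij})_{i\neq j}$, and let $\mathbf H_j^{\,r}$ be this tuple repeated $r$ times. Define
$$\mathcal Y_j=\begin{cases}\mathcal Z_{\mathbf H_j}&\text{if all }\deg p_i\le1\text{ (the linear case)},\\ \bigvee_{r\geq1}\mathcal Z_{\mathbf H_j^{\,r}}&\text{otherwise.}\end{cases}$$

### New results

**Theorem A.** *For every minimal $\mathbb Z^k$-system and all polynomial maps $p_1,\dots,p_d$, the following hold.*

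*(a) Let $U_0,\dots,U_d\in\mathcal B$. If $\bigcap_jT^{-p_j(n)}U_j^{\mathcal Y_j}\neq\emptyset$ for some $n$, then $\bigcap_jT^{-p_j(n')}U_j\ne\emptyset$ for some $n'$.*

*(b) If $\pi_j:X\to Y_j$ $(1\le j\le d)$ are open factor maps with $\mathcal Y_j\subset\mathcal B_{Y_j}$, then $L_x$ is saturated for a residual set of $x$.*

*(c) After replacing $X$ by a minimal almost one-to-one extension, which does not change $\mathcal B$, there are such maps with $\mathcal B_{Y_j}=\mathcal Y_j$.*

Write $\mathrm{Nil}_sX$ for the maximal $s$-step pronilfactor, $1\le s\le\infty$. Call a subgroup *large* for a system if it has finite index in a subgroup that acts topologically transitively.

**Theorem B.** *Let $X=X_1\times\dots\times X_r$ and $G=G_1\times\dots\times G_r$, where $G_l=\mathbb Z^{k_l}$ acts minimally on $X_l$. Suppose that the projection of each $H_{ij}$ to each $G_l$ is large for $X_l$. Then every $\mathcal Y_j$ is contained in $\mathcal B_Y$, where $Y=\prod_l\mathrm{Nil}_sX_l$ and*

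* *$s=\infty$ in general;*
* *$s=d$ in the linear case;*
* *$s=d-1$ in the linear case, if $d\geq2$ and every $H_{ij}$ is large for $X$.*

Taking $G_l=\mathbb Z$ and $p_j(n)=(jn,\dots,jn)$ gives both parts of [CS, Theorem 6.1], including its relative form. Indeed, the map at level $s$ of a PI tower is open, and $\mathrm{Nil}_s$ factors through it. This is because $\mathrm{Nil}_s$ is a tower of $s$ equicontinuous extensions and is unchanged by proximal extensions.

Theorem B goes beyond [QXYY, WY] even for products of $\mathbb Z$-systems, since it allows different polynomials, in several variables, on different factors.

A sequence $(S_n)$ of homeomorphisms is *transitive* if for all nonempty open $U,V$ there is $n$ with $U\cap S_n^{-1}V\neq\emptyset$. We view the maximal equicontinuous factor $Z$ of $X$ as a group compactification of $G$.

**Theorem C.** *The following are equivalent.*

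1. *$L_x=X^d$ for a residual set of $x$.*
2. *The sequences $T^{p_i(n)-p_j(n)}$, $1\le i<j\le d$, are transitive on $X$, and $T^{p_1(n)}\times\dots\times T^{p_d(n)}$ is transitive on $X^d$.*
3. *Every $H_{ij}$ is large for $X$, and $\{(p_1(n),\dots,p_d(n))\}$ has dense image in $Z^d$.*

Donoso, Koutsogiannis and Sun [DKS] proved (1)⇔(2) for linear iterates and asked for a polynomial version. Theorem C provides it.

It also proves the conjecture in the introduction of [A2]. That conjecture concerns $p_j(n)=a_j(n)g_j$, with each $T^{g_j}$ transitive and the polynomials $a_j$ pairwise independent (modulo constants). It asserts that transitivity of the product sequence is equivalent to (1). In this situation every $H_{ij}$ is large, so (3) applies.

For nonlinear families I do not bound the number of repetitions in $\mathcal Y_j$. The finite-step bounds of [YY, WY] in their settings are therefore not reproved here.

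**Method.** Section 3 settles the linear case by counting. It also gives a topological version of the concatenation theorem of Tao and Ziegler [TZ]. Sections 4–6 reduce polynomials to the linear case by a form of Bergelson's PET induction [B], carried out modulo a rational subspace. The use of cube sets in Section 6 is in the spirit of the seminorm smoothing of Frantzikinakis and Kuca [FK]. For related ergodic theorems, which are not used here, see [H, FK, KKS].

## 2. Preliminaries

Theorem A uses two known facts.

**(F1)** (Glasner [G].) *Let $\Gamma$ be an abelian group, and let $p_v:\Gamma\to G$, $v\in I$, be finitely many homomorphisms. The closure of $\{(x,(T^{p_v(n)}x)_v):x\in X,\ n\in\Gamma\}$ is minimal under the maps $T^g\times\prod_vT^{g+p_v(n)}$.*

Here is the standard proof in this generality. Let $E$ be the enveloping semigroup of $X$, and let $u\in E$ be a minimal idempotent with $ux=x$. The enveloping semigroup of the above action on $X^{1+|I|}$ is a subsemigroup of $E^{1+|I|}$ containing $(u,\dots,u)$. An idempotent below $(u,\dots,u)$ has every coordinate below $u$, hence equal to $u$. So $(u,\dots,u)$ is a minimal idempotent and $(x,\dots,x)$ is a minimal point. Its orbit closure is the stated set.

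**(F2)** *Let $p_v$ be finitely many polynomial maps and let $U_v$ be open sets. If $\{n:\bigcap_vT^{-p_v(n)}U_v\neq\emptyset\}$ is nonempty, then no nonzero polynomial $\Phi$ vanishes on it.*

The polynomial van der Waerden theorem [BL] says that, for nonempty open $O$ and polynomials $q_v:\mathbb Z\to G$ vanishing at $0$, some $r\geq1$ has $\bigcap_vT^{-q_v(r)}O\neq\emptyset$. Given $n^*$ in the set, choose $e\in\mathbb Z^m$ with $\Phi(n^*+re)\neq0$ for all $r\ge1$. Then (F2) follows by taking $O=\bigcap_vT^{-p_v(n^*)}U_v$ and $q_v(r)=p_v(n^*+re)-p_v(n^*)$.

We use the following elementary facts freely. An open set meets $\bigvee U_i$ if and only if it meets some $U_i$. A member $P$ of a Boolean factor $\mathcal Y$ meets $U$ if and only if it meets $U^{\mathcal Y}$, and $(P\cap U)^{\mathcal Y}=P\cap U^{\mathcal Y}$.

**Lemma 1.** *An invariant family $\mathcal L\subset\mathcal B$ that contains $X$ and is closed under finite intersections and arbitrary joins is a Boolean factor.*

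*Proof.* Let $V\in\mathcal L$, let $V'$ be the largest member of $\mathcal L$ disjoint from $V$, and put $R=\neg V\cap\neg V'$. Every nonempty $P\in\mathcal L$ contains a nonempty member of $\mathcal L$ disjoint from $R$: take $P\cap V$ if this is nonempty, and $P$ otherwise. The same holds for each translate of $R$.

If $R\neq\emptyset$, finitely many translates cover $X$. Iterating then gives a nonempty set disjoint from all of them, which is absurd. So $R=\emptyset$ and $\neg V=V'\in\mathcal L$. ∎

In particular $\mathcal B_Y$ is a Boolean factor. Also, the join of a directed family of Boolean factors consists of the joins of their members.

The *dual set* of finitely many $G$-valued maps $p_v$ and sets $U_v\in\mathcal B$ is
$$\bigvee_n\bigcap_vT^{-p_v(n)}U_v.$$
The *cube family* of $\mathbf H$ consists of the maps $h\mapsto\epsilon\cdot h$, $\epsilon\ne0$. For a Boolean factor $\mathcal E$, let $\mathcal Z_{\mathbf H}(\mathcal E)\subset\mathcal E$ consist of the joins of sets $D_{\mathbf H}(U)$ with $U\in\mathcal E$.

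**Lemma 2.** *$\mathcal Z_{\mathbf H}(\mathcal E)$ is a Boolean factor. It contains every dual set of the cube family with all $U_\epsilon\in\mathcal E$.*

*Proof.* Let $D,D'$ be such dual sets. If $P\in\mathcal E$ lies in one of the terms $\bigcap_\epsilon T^{-\epsilon\cdot h}U_\epsilon$ of $D$, then $P\subset D_{\mathbf H}(P)\subset D$. Letting $P$ run over the intersections of a term of $D$ with a term of $D'$ gives $D\cap D'\in\mathcal Z_{\mathbf H}(\mathcal E)$. Apply Lemma 1. ∎

## 3. Linear configurations

**Proposition 3.** *Let $\mathbf H=(H_1,\dots,H_s)$, and let $p_v:\Gamma\to G$ be homomorphisms indexed by a finite set $I=I_1\cup\dots\cup I_s$. Suppose that each $H_i$ has a finite-index subgroup $H_i'$ such that*
$$\text{for every }h\in H_i'\text{ there is }n\in\Gamma\text{ with }p_v(n)=h\text{ for all }v\in I_i.$$
*If $s=1$, assume $H_1'=H_1$. Let $\mathcal E$ be a Boolean factor, let $V\in\mathcal E$, and let $\hat V$ be the hull of $V$ in $\mathcal Z_{\mathbf H}(\mathcal E)$. Then every dual set of $(p_v)$, with arbitrary $U_v\in\mathcal B$, that meets $\hat V$ also meets $V$.*

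*Proof.* **Step 1: labels.** Suppose the dual set meets $\hat V$. By (F1) and compactness there is a finite $F\subset G\times\Gamma$ such that, for all $x\in X$ and $n\in\Gamma$, some $(g,c)\in F$ satisfies
$$T^gx\in\hat V,\qquad T^{g+p_v(n+c)}x\in U_v\quad(v\in I).\tag{1}$$
Let $R_i\ni0$ be a set of representatives for $H_i/H_i'$. Put
$$\Lambda=\{g-r_1-\dots-r_s:(g,c)\in F,\ r_i\in R_i\}.$$
Let $P$ be an atom of the finite Boolean algebra generated by the sets $T^{-l}\hat V$, $l\in\Lambda$. Put $\Lambda'=\{l\in\Lambda:P\subset T^{-l}\hat V\}$, which is nonempty by (1). For $l\in\Lambda'$, the set $V_l=P\cap T^{-l}V$ belongs to $\mathcal E$ and has hull $P$.

**Step 2: every labelling of a grid occurs.** Write $[M]=\{1,\dots,M\}$. We claim that for every $\lambda:[M]^s\to\Lambda'$ there are $z\in X$ and $h_{i,1},\dots,h_{i,M}\in H_i$ such that, with $h_a=\sum_ih_{i,a_i}$,
$$z_a:=T^{h_a}z\in V_{\lambda(a)}\qquad(a\in[M]^s).$$

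Start with the requirements $z_b\in E_b$, where every $E_b=P$. They are met by taking $z\in P$ and all $h_{i,j}=0$. We shrink the sets one at a time.

Suppose the current requirements are met and $E_a=P$. For $\epsilon\neq0$, let $P_\epsilon\in\mathcal E$ be the intersection of the sets $T^{h_a-h_b}E_b$ over those $b$ that differ from $a$ exactly on the support of $\epsilon$. The cube dual set of $(P_\epsilon)$ contains $z_a$, so it meets $P$. It lies in $\mathcal Z_{\mathbf H}(\mathcal E)$ by Lemma 2, so it meets $V_{\lambda(a)}$.

Thus there are $z'\in V_{\lambda(a)}$ and $f\in\prod H_i$ with $T^{\epsilon\cdot f}z'\in P_\epsilon$ for all $\epsilon\ne0$. Replace $z$ by $T^{-h_a}z'$, and add $f_i$ to $h_{i,j}$ for every $j\neq a_i$. The requirements are now met with $E_a=V_{\lambda(a)}$. This proves the claim.

**Step 3: choice of labelling.** A *cylinder intersection* is a set $C_1\cap\dots\cap C_s\subset[M]^s$, where membership in $C_i$ does not depend on the $i$th coordinate. There are at most $2^{sM^{s-1}}$ of them. Put $\delta=(|F|\prod|R_i|)^{-1}$.

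The probability that a uniformly random $\lambda$ omits some label on some cylinder intersection of size at least $\delta M^s$ is at most
$$|\Lambda'|\,2^{sM^{s-1}}(1-1/|\Lambda'|)^{\delta M^s}.$$
This is less than $1$ for large $M$. Fix $\lambda$ with no such omission, and realize it by Step 2.

**Step 4: conclusion.** Write $h_{i,j}=h'_{i,j}+r_{i,j}$ with $h'_{i,j}\in H_i'$ and $r_{i,j}\in R_i$. Choose $n_{i,j}$ with $p_v(n_{i,j})=-h'_{i,j}$ for all $v\in I_i$. Put
$$x_a=T^{\sum_ih'_{i,a_i}}z,\qquad n_a=\sum_in_{i,a_i}.$$
For $v\in I_i$, the point $T^{p_v(n_a)}x_a$ does not depend on $a_i$.

Apply (1) to each pair $(x_a,n_a)$. By pigeonholing, there are $(g,c)\in F$ and $r_i\in R_i$ such that at least $\delta M^s$ indices $a$ satisfy both (1) with this $(g,c)$ and $r_{i,a_i}=r_i$ for all $i$. Put $l=g-\sum r_i$. For these indices, $z_a\in P$ and $T^lz_a=T^gx_a\in\hat V$. Hence $l\in\Lambda'$.

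These indices all lie in
$$C=\{a:\ r_{i,a_i}=r_i\text{ for all }i,\quad T^{g+p_v(n_a+c)}x_a\in U_v\text{ for all }v\}.$$
Each condition defining $C$ ignores some coordinate. For the residue conditions this uses $s\geq2$; when $s=1$ they are vacuous. So $C$ is a cylinder intersection, and some $a\in C$ has $\lambda(a)=l$. Then $T^gx_a=T^lz_a$ lies both in $V$ and in $\bigcap_vT^{-p_v(n_a+c)}U_v$. ∎

**Corollary 4.**

*(a) Under the hypotheses of Proposition 3, every dual set of $(p_v)$ lies in $\mathcal Z_{\mathbf H}$.*

*(b) Let $\mathbf K=(K_1,\dots,K_r)$ and $\mathbf H=(H_1,\dots,H_s)$ with $s\geq\max(r,2)$. If $K_i\cap H_i$ has finite index in $H_i$ for all $i\le r$, then $\mathcal Z_{\mathbf K}\subset\mathcal Z_{\mathbf H}$. In particular, adding entries to a tuple enlarges its factor.*

*(c) If $V$ belongs to a Boolean factor $\mathcal E$, then $V^{\mathcal Z_{\mathbf H}}\in\mathcal Z_{\mathbf H}(\mathcal E)$. Hence, if $\mathcal E\subset\mathcal Z_{\mathbf H}$, every nonempty $V\in\mathcal E$ contains $D_{\mathbf H}(U)$ for some nonempty $U\in\mathcal E$.*

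*(d) (Concatenation.) $\mathcal Z_{\mathbf H}\cap\mathcal Z_{\mathbf K}\subset\mathcal Z_{\mathbf H+\mathbf K}$, where $\mathbf H+\mathbf K=(H_i+K_j)_{i,j}$.*

*Proof.* (a) Take $\mathcal E=\mathcal B$ and $V=\neg D$, where $D$ is the dual set. Then $\hat V$ is disjoint from $D$, so $\hat V=V$.

(b) Apply (a) to the cube family of $\mathbf K$, with $I_i=\{\epsilon:\epsilon_i=1\}$ for $i\le r$ and $I_i=\emptyset$ for $i>r$.

(c) Let $\hat V$ be the hull of $V$ in $\mathcal Z_{\mathbf H}(\mathcal E)$. By Proposition 3 for the cube family, every set $D_{\mathbf H}(U)$, $U\in\mathcal B$, that misses $V$ also misses $\hat V$. The join of these sets is $\neg(V^{\mathcal Z_{\mathbf H}})$, so $\hat V\subset V^{\mathcal Z_{\mathbf H}}$. The reverse inclusion is clear.

(d) Let $\mathcal E=\mathcal Z_{\mathbf H}\cap\mathcal Z_{\mathbf K}$ and $\emptyset\ne V\in\mathcal E$. By (c) there are nonempty $U,U'\in\mathcal E$ with $D_{\mathbf H}(U)\subset V$ and $D_{\mathbf K}(U')\subset U$. Then
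$$\emptyset\neq\bigvee_{h\in\prod H_i,\ f\in\prod K_j}\ \bigcap_{\epsilon\neq0,\ \eta\neq0}T^{-\epsilon\cdot h-\eta\cdot f}U'\subset V.$$
This set lies in $\mathcal E\cap\mathcal Z_{\mathbf H+\mathbf K}$, by (a) with $I_{ij}=\{(\epsilon,\eta):\epsilon_i=\eta_j=1\}$.

Let $V'$ be the largest member of $\mathcal E\cap\mathcal Z_{\mathbf H+\mathbf K}$ inside $V$. If $V\cap\neg V'$ were nonempty, the same argument applied to it would contradict maximality. So $V=V'$. ∎

## 4. Reduction to a single subspace

Let $\mathcal H$ be a nonempty family of subspaces of $\mathbb Q^k$, closed under passing to larger subspaces. Let $\mathcal Z[\mathcal H]$ be the join of the factors $\mathcal Z_{\mathbf H}$ for which every span $\mathbb QH_i$ lies in $\mathcal H$. This join is directed, by Corollary 4(b). For a proper subspace $W$, put
$$\mathcal N_W=\mathcal Z[\{W':W'\not\subset W\}].$$

**Lemma 5.** $\ \bigcap_{W\notin\mathcal H}\mathcal N_W\subset\mathcal Z[\mathcal H]$.

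*Proof.* Call the left side $\mathcal L$; an empty intersection means $\mathcal B$. We show that $\mathcal L\cap\mathcal Z_{\mathbf H}\subset\mathcal Z[\mathcal H]$ for every $\mathbf H$. This suffices because $\mathcal Z_{(\{0\})}=\mathcal B$.

Call a span $\mathbb QH_i$ *defective* if it is not in $\mathcal H$. If there is none, the claim is trivial. Otherwise we induct lexicographically on the largest codimension of a defective span and the number of distinct defective spans of that codimension.

Let $W$ be a defective span of largest codimension, and let $V\in\mathcal E:=\mathcal L\cap\mathcal Z_{\mathbf H}$. The largest member of $\mathcal Z_{\mathbf K}$ inside $V$ is
$$V_{\mathbf K}=\neg\big((\neg V)^{\mathcal Z_{\mathbf K}}\big).$$
Since $V\in\mathcal N_W$, it is the join of the $V_{\mathbf K}$ over tuples with all $K_j\not\subset W$. By Corollary 4(c) and (d),
$$V_{\mathbf K}\in\mathcal E\cap\mathcal Z_{\mathbf K}\subset\mathcal L\cap\mathcal Z_{\mathbf H+\mathbf K}.$$
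Every defective span of $\mathbf H+\mathbf K$ contains a defective span of $\mathbf H$, and none equals $W$. So the induction hypothesis gives $V_{\mathbf K}\in\mathcal Z[\mathcal H]$. ∎

## 5. Differencing

Fix a proper subspace $W\subset\mathbb Q^k$. Write $\bar p$ for $p$ modulo $W$. Put
$$\mathcal F=\mathcal Z[\{W':W'=W\text{ or }W'\not\subset W\}]\supset\mathcal N_W,\qquad \hat V=V^{\mathcal N_W}.$$

Consider a finite family $(p_v)_{v\in I}$ of polynomial maps to $G$, in any number of integer variables. We call the indices *vertices*, and some of them may be declared *tame*. The family is a *counterexample* if:

* every $\bar p_v$ is nonconstant; and
* there are $V\in\mathcal F$ and $U_v\in\mathcal B$, with $U_v\in\mathcal F$ for tame $v$, such that the dual set meets $\hat V$ but not $V$.

We will show that there are no counterexamples.

For a variable $t$, let $e_t$ be the corresponding basis vector. Call $p$ *$t$-admissible* if $\bar p$ depends on $t$ or $\deg\bar p\geq2$. In either case $\bar p$ is nonconstant.

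**Lemma 6 (one move).** *In a counterexample, let $C\subset I$ be a nonempty set of vertices that all carry the same $t$-admissible polynomial $q$. Put $J=(I\setminus C)\sqcup\{0\}$ and $p_0=0$. There are $M\geq1$ and integer vectors $h_2,\dots,h_M$ such that the following family, with new variables $u_2,\dots,u_M$, is a counterexample:*
$$p_v(n)\quad(v\in I\setminus C),$$
$$p_{v,a}(n,u)=q(n)+(p_v-q)(n+h_a+u_ae_t)\quad(v\in J,\ 2\le a\le M).\tag{2}$$
*Tame vertices stay tame, and $(v,a)$ is tame if $v$ is tame or $v=0$. For $v\ne0$, the polynomial $p_{v,a}$ is admissible for every old variable for which $p_v$ is.*

*Proof.* Put $U_*=\bigcap_{v\in C}U_v$. For $P\in\mathcal F$ define the open set
$$E(P)=\bigcup_nT^{q(n)}\Big(P\cap\bigcap_{v\in I\setminus C}T^{-p_v(n)}U_v\Big).$$
By hypothesis, $O=E(\hat V)\cap U_*$ is nonempty and $E(V)\cap U_*$ is empty.

Choose a finite $F\subset G$ with $X=\bigcup_{g\in F}T^{-g}O$. Let $F'\subset F$ be maximal with $\bigcap_{g\in F'}T^{-g}E(\hat V)\neq\emptyset$. We claim that
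$$\bigcap_{g\in F'}T^{-g}E(V)=\emptyset.$$
Suppose $z$ lies in this intersection, and take $g\in F$ with $T^gz\in O$. Since $E(V)\subset E(\hat V)$, maximality gives $g\in F'$. Then $T^gz\in E(V)\cap U_*$, a contradiction.

Replace $\hat V$ by $V$ in the intersection one term at a time, and consider the step at which it becomes empty. This gives an enumeration $g_1,\dots,g_M$ of $F'$ and sets $P_a\in\{V,\hat V\}$ such that
$$\bigcap_{a=2}^MT^{g_1-g_a}E(P_a)$$
meets $E(\hat V)$ but not $E(V)$.

Equivalently, the following family in independent variables $n,n_2,\dots,n_M$ has a dual set that meets $\hat V$ but not $V$:

* $p_v(n)$ with the set $U_v$, for $v\in I\setminus C$;
* $q(n)+(p_v-q)(n_a)$ with the set $T^{g_1-g_a}U_v$, for $v\in I\setminus C$;
* $q(n)-q(n_a)$ with the set $T^{g_1-g_a}P_a\in\mathcal F$.

By (F2), we may choose a parameter value at which $\hat V$ is met so that the differences $h_a=n_a-n$ avoid any prescribed proper algebraic set. Now substitute $n_a=n+h_a+u_ae_t$. The dual set can only shrink, and it still meets $\hat V$.

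It remains to see that nonconstancy and admissibility hold outside a proper algebraic set of $h_a$. The coefficients of $\bar p_{v,a}$ are polynomials in $h_a$, so it suffices to verify each of these finitely many conditions at one value of $h_a$.

For $v\neq0$, take $h_a=0$; then $p_{v,a}(n,0)=p_v(n)$. For $v=0$, we need $\bar q(n)-\bar q(n+h_a+u_ae_t)$ to be nonconstant. This holds at $h_a=0$ if $\bar q$ depends on $t$, and at some $h_a$ if $\deg\bar q\geq2$. ∎

We call this operation a *$t$-move at $C$*, and we call $(v,a)$ a *copy* of $v$. During a sequence of moves, the *descendants* of a vertex are the vertex itself, its copies, their copies, and so on.

**Lemma 7 (removing a block).** *Let $B$ be a set of $t$-admissible vertices of a counterexample. Finitely many $t$-moves, all at descendants of $B$, lead to a counterexample with no descendants of $B$.*

*Proof.* Give a monomial the weight $(\text{degree in }t,\ \text{total degree})$, ordered lexicographically. The weight of a polynomial is the largest weight of its monomials, and $0$ has weight $-\infty$. For every nonzero polynomial $f$,
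$$\operatorname{wt}\big(f(n+h+ue_t)-f(n)\big)<\operatorname{wt}f.\tag{3}$$

We may assume $B\ne\emptyset$. We induct on $\omega=\max_{v,v'\in B}\operatorname{wt}(p_v-p_{v'})$, which ranges over a well-ordered set. If $\omega=-\infty$, one move at $B$ suffices.

Otherwise, partition $B$ into classes $B_1,\dots,B_r$ under the equivalence relation $\operatorname{wt}(p_v-p_{v'})<\omega$. In a $t$-move at vertices carrying $q$,
$$p_{v,a}-p_v=(p_v-q)(n+h_a+u_ae_t)-(p_v-q)(n).$$
By (3), this has weight less than $\omega$ whenever $\operatorname{wt}(p_v-q)\le\omega$.

So, throughout any sequence of $t$-moves at descendants of $B$, each descendant of $v\in B$ differs from $p_v$ by a polynomial of weight less than $\omega$. It also remains $t$-admissible. The induction hypothesis therefore lets us remove $B_1$, then the descendants of $B_2$, and so on. ∎

Suppose that each vertex $v$ of a counterexample is assigned a variable $t(v)$ for which it is admissible. Apply Lemma 7 for each assigned variable in turn. This removes all the original vertices and their descendants, using only $t(v)$-moves at descendants of $v$. We call this process *clearing*. Every remaining vertex descends from a copy $(0,a)$, and so is tame.

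## 6. Proof of Theorem A

**Lemma 8.** *There are no counterexamples.*

*Proof.* A counterexample cannot have degree at most $1$. Indeed, constants can be absorbed into the sets $U_v$, so each $p_v$ may be taken to be a homomorphism with image $K_v\not\subset W$. By Corollary 4(a), the dual set lies in $\mathcal Z_{(K_v)_{v\in I}}\subset\mathcal N_W$. (If $I$ is empty, it is $X$.) So it meets $\hat V$ only if it meets $V$.

In any counterexample, each $\bar p_v$ depends on some variable. Clearing therefore produces a counterexample with all vertices tame. It now suffices to turn such a counterexample of degree $\kappa\geq2$ into one of smaller degree, again with all vertices tame.

Write $p^{\rm top}$ for the homogeneous part of $p$ of degree $\kappa$. Call $p$ *ready* if $\deg p\le\kappa$ and $p$ is admissible for some variable that does not occur in $p^{\rm top}$.

**Step 1: normalization.** Choose $n^*$ such that $\hat V\cap\bigcap_vT^{-p_v(n^*)}U_v$ is nonempty. This set lies in $\mathcal F$. So it contains a nonempty member of some $\mathcal Z_{\mathbf H}\subset\mathcal F$, where $\mathbf H=(H_1,\dots,H_s)$ and each $H_i$ is of one of two kinds:

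* *inner*: $\mathbb QH_i=W$;
* *outer*: $H_i$ contains an element $g_i\notin W$.

Take $s\kappa$ blocks of variables, and put
$$q_v=p_v\big(n^*+Q(n^{(1)}+\dots+n^{(s\kappa)})\big)-p_v(n^*).$$
Choose $Q\geq1$ so divisible that all coefficients of the $q_v$ lie in $G$, and those in $W$ lie in every inner $H_i$. Adjoin further variables $t_0,t_1,\dots,t_s$.

Call a finite set $A$ of polynomial maps vanishing at $0$ *obstructed* if there is a nonempty $U\in\mathcal Z_{\mathbf H}$ with $U\subset\hat V$ and
$$V\cap\bigcap_{q\in A}T^{-q(n)}U=\emptyset\quad\text{for all }n.$$
The set $\{q_v\}$ is obstructed. We have the following *splitting rule*.

> Let $f_i$ be polynomial maps with values in $H_i$ that vanish at $0$. Replacing a member $q$ of an obstructed set by all the polynomials $q+\epsilon\cdot f$, $\epsilon\neq0$, gives an obstructed set.

To see this, use Corollary 4(c) to choose a nonempty $U'\in\mathcal Z_{\mathbf H}$ with $D_{\mathbf H}(U')\subset U$. Then $U'\subset U$, and
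$$\bigcap_{\epsilon\neq0}T^{-(q+\epsilon\cdot f)(n)}U'\subset T^{-q(n)}U.$$

**Step 2: making every polynomial ready.** If $q_v^{\rm top}$ has a coefficient outside $W$, then $\deg\bar q_v\geq2$. So $q_v$ is ready, with the variable $t_0$.

Otherwise write $q_v=q'+\sum_{\mu\in S}\mu$, where $\deg q'<\kappa$ and $S$ is the set of monomial terms of $q_v^{\rm top}$. Each $\mu$ takes values in $W$ and in every inner $H_i$. For $S'\subset S$, put $q_{S'}=q'+\sum_{\mu\in S'}\mu$. We show by induction on $|S'|$ that splitting replaces $q_{S'}$ by ready polynomials.

If $|S'|<s$, then $q_{S'}^{\rm top}$ involves fewer than $s\kappa$ variables, so it misses an entire block $n^{(b)}$. But $\bar q_{S'}=\bar q_v$ depends on some variable in every block. Hence $q_{S'}$ is ready.

If $|S'|\geq s$, choose distinct $\mu_i\in S'$ for the inner indices $i$. Split with $f_i=-\mu_i$ for inner $i$, and $f_i=t_ig_i$ for outer $i$. If $\epsilon_i=1$ for some outer $i$, then $q_{S'}+\epsilon\cdot f$ is ready with the variable $t_i$, because $\kappa\geq2$. Otherwise it equals $q_{S''}$ with $S''\subsetneq S'$, and the induction hypothesis applies.

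We thus obtain an obstructed set of ready polynomials. It is a counterexample with all vertices tame, since its dual set contains the nonempty set $U\subset\hat V$.

**Step 3: lowering the degree.** Assign to each vertex $v$ a variable $t(v)$ witnessing that it is ready, and clear. Moves do not increase the degree. In a $t$-move at a polynomial $q$ whose top part does not involve $t$, formula (2) gives
$$p_{v,a}^{\rm top}(n,u)=p_v^{\rm top}(n+u_ae_t).$$
By induction over the moves, the top part of every descendant of $v$ does not involve $t(v)$. So this formula applies to every move made.

The formula also shows that the copies $(0,a)$ and their descendants have top part zero. These are the only vertices left after clearing. The resulting counterexample has degree less than $\kappa$. ∎

**Proposition 9.** *Let $W$ be a proper subspace. If every $p_v$ is nonconstant modulo $W$, then every dual set $D$ of $(p_v)$ lies in $\mathcal N_W$.*

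*Proof.* We induct on $\dim W$. For $W'\subsetneq W$, the $p_v$ are nonconstant modulo $W'$, so $D\in\mathcal N_{W'}$. These $W'$ are exactly the subspaces missing from the family that defines $\mathcal F$. Hence $D\in\mathcal F$ by Lemma 5. This includes the case $W=0$, where $\mathcal F=\mathcal B$.

Take $V=\neg D\in\mathcal F$. By Lemma 8, $D$ misses $\hat V$. So $V=\hat V\in\mathcal N_W$. ∎

**Proof of Theorem A(a).** Fix $j$. We claim that every dual set of $(p_i-p_j)_{i\neq j}$ lies in $\mathcal Y_j$. In the linear case this is Corollary 4(a).

In general, let $\mathcal H$ be the family of subspaces that contain some $H_{ij}$, $i\ne j$. If $W\notin\mathcal H$, then every $p_i-p_j$ with $i\neq j$ is nonconstant modulo $W$. By Proposition 9 and Lemma 5, the dual sets lie in $\mathcal Z[\mathcal H]$. This is contained in $\mathcal Y_j$ by Corollary 4(b), which proves the claim.

So such a dual set meets $U_j^{\mathcal Y_j}$ only if it meets $U_j$. We may therefore replace the hulls by the sets $U_j$ one at a time.

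**Proof of (b).** For open sets $U_1,\dots,U_d$, consider the open set
$$O(U_1,\dots,U_d)=\bigcup_n\bigcap_{j\geq1}T^{-p_j(n)}U_j=\Big\{x:L_x\text{ meets }\prod U_j\Big\}.$$
Let the $U_j$ range over a countable base of regular open sets, and put $U_j'=\pi_j^{-1}\pi_jU_j$. Since $\pi_j$ is open, $U_j'$ is open and $U_j'\subset U_j^{\mathcal B_{Y_j}}\subset U_j^{\mathcal Y_j}$.

By (a), with $U_0$ arbitrary, $O(U_1,\dots,U_d)$ is dense in $O(U_1',\dots,U_d')$. Discard the countably many nowhere dense differences. For each remaining $x$, the closed set $L_x$ meets $\prod U_j$ whenever it meets $\prod U_j'$. Hence it is saturated.

**Proof of (c).** Choose a countable invariant Boolean subalgebra $\mathcal A\subset\mathcal B$ that contains a base and is closed under the maps $U\mapsto U^{\mathcal Y_j}$. Let $X^*$ and $Y_j$ be the Stone spaces of $\mathcal A$ and $\mathcal A\cap\mathcal Y_j$. They are compact and metrizable. They are minimal because finitely many translates of any nonempty member of $\mathcal A$ cover $X$.

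Sending an ultrafilter $\xi$ to the unique point of $\bigcap_{U\in\xi}\overline U$ defines a factor map $X^*\to X$. Its fibres are singletons outside $\bigcup_{U\in\mathcal A}\partial U$, so it is almost one-to-one. The restriction map $X^*\to Y_j$ sends the clopen set of $U$ onto that of $U^{\mathcal Y_j}$, so it is open.

Both $\mathcal B$ and the regular open algebra of $X^*$ are the completion of $\mathcal A$, so they are equivariantly identified. Each member of $\mathcal Y_j$ is the join of the hulls of the members of $\mathcal A$ inside it. Hence $\mathcal B_{Y_j}=\mathcal Y_j$. ∎

## 7. Proof of Theorem B

We use the following known facts [HKM, SY, GGY, GMV]. For $s\geq1$, let $\mathbf Q^{[s+1]}$ be the closure of
$$\{(T^{\epsilon\cdot g}x)_{\epsilon\in\{0,1\}^{s+1}}:x\in X,\ g\in G^{s+1}\}.$$
Two points $x,y$ have the same image in $\mathrm{Nil}_sX$ if and only if $(y,x,\dots,x)\in\mathbf Q^{[s+1]}$. The systems $\mathrm{Nil}_sX$ and their inverse limit $\mathrm{Nil}_\infty X$ are inverse limits of minimal nilsystems.

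**Lemma 10.** *If $s\ge1$ and $H_1,\dots,H_{s+1}$ are large for $X$, then $\mathcal Z_{(H_1,\dots,H_{s+1})}\subset\mathcal B_{\mathrm{Nil}_sX}$.*

*Proof.* By Corollary 4(b), we may assume that each $H_i$ acts transitively.

For fixed $h_2,\dots,h_{s+1}$, the set $V\cap\bigcap_{\epsilon\neq0}T^{-\epsilon\cdot h}U$ has the form $O_0\cap T^{-h_1}O_1$ with $O_0,O_1$ open. It is nonempty for some $h_1\in H_1$ exactly when $O_0$ and $O_1$ are both nonempty. So replacing $H_1$ by $G$ does not change $D_{\mathbf H}(U)$. Repeating this, we may assume that every $H_i=G$.

Let $\pi:X\to\mathrm{Nil}_sX$ be the factor map, and put $O=\bigcup_h\bigcap_{\epsilon\neq0}T^{-\epsilon\cdot h}U$. Suppose that $x\in O$, with witness $h$, and that $\pi(y)=\pi(x)$. Then $(y,(T^{\epsilon\cdot h}x)_{\epsilon\neq0})\in\mathbf Q^{[s+1]}$, and so $y\in\overline O$. Thus $\pi^{-1}\pi O\subset\overline O$.

A factor map of minimal systems sends nonempty open sets to sets with nonempty interior. Therefore $O$ and $\pi^{-1}(\operatorname{int}\pi O)$ have the same closure. This gives $D_{\mathbf H}(U)\in\mathcal B_{\mathrm{Nil}_sX}$. ∎

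The cube space of the product action is the product of the cube spaces. So $\mathrm{Nil}_sX=\prod_l\mathrm{Nil}_sX_l$, and Lemma 10 gives the third case of Theorem B.

For the other two cases, let $\mathbf H=(H_1,\dots,H_s)$ have all its projections large. It suffices to show that every $D=D_{\mathbf H}(U)$ lies in $\mathcal B_Y$, where $Y=\prod_l\mathrm{Nil}_sX_l$.

Let $V_1\times\dots\times V_r$ be a product of regular open sets that misses $D$. Let $\tilde V_l$ be the hull of $V_l$ in $\mathcal B_{\mathrm{Nil}_sX_l}$, and put $P=X_1\times V_2\times\dots\times V_r$.

Since $P$ is $G_1$-invariant, $D\cap P$ is a dual set: add to the cube family one map, a new independent parameter in $G_1$, with the set $P$. Apply Proposition 3 with the tuple $(H_1,\dots,H_s,G_1)$ and with $\mathcal E=\mathcal B_{X_1}$. By Lemma 10 for $X_1$,
$$\mathcal Z_{(H_1,\dots,H_s,G_1)}(\mathcal B_{X_1})\subset\mathcal B_{\mathrm{Nil}_sX_1}.$$
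It follows that $\tilde V_1\times V_2\times\dots\times V_r$ misses $D$.

Repeating this in each coordinate shows that $\prod_l\tilde V_l$ misses $D$. So $\neg D$ is a join of members of $\mathcal B_Y$. ∎

## 8. Proof of Theorem C

**(1)⇒(2).** Take $x$ with $L_x=X^d$. Projecting to coordinates $i$ and $j$ shows that $T^{p_i(n)-p_j(n)}$ is transitive. Given nonempty open $U_j,V_j$, choose $g_j$ with $T^{g_j}x\in U_j$. Then choose $n$ with $T^{p_j(n)}x\in T^{-g_j}V_j$ for all $j$. This proves that the product sequence is transitive.

**(2)⇒(3).** Each sequence $p_i-p_j$, including the case $i=0$, is transitive and lies in one coset of $H_{ij}$. So $H_{ij}$ acts transitively. Transitivity of the product sequence passes to $Z^d$, where it is the stated density.

**(3)⇒(1).** By Baire's theorem, it suffices to find, for nonempty regular open $U_0,\dots,U_d$, some $n$ with $\bigcap_jT^{-p_j(n)}U_j\neq\emptyset$. By Theorem B with $r=1$, the hulls $U_j^{\mathcal Y_j}$ contain preimages of nonempty open subsets of a common nilsystem factor. By Theorem A(a), we may therefore assume that $X$ is a nilsystem. We may also assume that each $U_j$ lies in one connected component.

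Let $X'$ be the component containing $U_0$, and let $G'$ be its stabilizer. Then $G'$ has finite index and acts minimally on $X'$. By (3), there is $n^*$ with $U_j\subset T^{p_j(n^*)}X'$ for all $j$. Choose $Q\geq1$ such that
$$q_j(n)=p_j(n^*+Qn)-p_j(n^*)$$
takes values in $G'$ for every $j$. It suffices to show that $(T^{q_j(n)}x)_{j=1}^d$ is dense in $(X')^d$ for a dense set of $x\in X'$.

Write $X'=N/\Gamma$, and let $N^\circ$ be the identity component of $N$. Leibman's theorem [L] says that a polynomial orbit, with parameter in $\mathbb Z^m$, in a connected nilmanifold $N/\Gamma$ is dense if its projection to the torus $\mathbb T=N/([N^\circ,N^\circ]\Gamma)$ is dense. We apply it to $(X')^d$. As $X'\to\mathbb T$ is open, it suffices to prove the density statement on $\mathbb T$. There $G'$ acts by commuting unipotent affine maps.

Suppose that density fails at $x\in\mathbb T$. By Weyl's theorem there are characters $f_j:\mathbb T\to\mathbb R/\mathbb Z$, not all zero, with
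$$\sum_j\big(f_j(T^{q_j(n)}x)-f_j(x)\big)=0\quad\text{for all }n.\tag{4}$$
For fixed $(f_j)$ these equations are affine in $x$. So they hold either everywhere or on a closed nowhere dense set. By Baire's theorem, it is enough to rule out that (4) holds identically for some affine functions $f_j$ that are not all constant.

Such an identity is preserved when every $f_j$ is replaced by $f_j\circ T^g-f_j$, with $g\in G'$. By unipotence, repeating this leads to affine $f_j$, not all constant, for which
$$f_j\circ T^g-f_j=\lambda_j(g)$$
is constant for all $j$ and all $g\in G'$. The $\lambda_j$ are homomorphisms, and $\sum_j\lambda_j(q_j(n))=0$. By minimality, $\lambda_j$ has infinite image whenever $f_j$ is nonconstant.

Extend each $\lambda_j$ to a homomorphism $G\to\mathbb R/\mathbb Z$. Lift $f_j$ to $X'$, and extend it to $X$ by $f_j(T^gx)=f_j(x)+\lambda_j(g)$. This shows that the $\lambda_j$ are eigenvalues of $X$. By (3), $\sum_j\lambda_j(p_j(n))$ takes infinitely many values.

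But this sum is a real polynomial modulo $1$ that is constant on $n^*+Q\mathbb Z^m$. Its nonconstant coefficients are therefore rational, and it takes only finitely many values. This contradiction completes the proof. ∎

## References

[A1] A. Álvarez, *On higher order regionally proximal relations and topological characteristic factors for group actions*, arXiv:2605.02304.

[A2] A. Álvarez, *A saturation theorem for distinct-degree polynomials and an application to joint transitivity*, arXiv:2608.26570.

[B] V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987).

[BL] V. Bergelson, A. Leibman, *Polynomial extensions of van der Waerden's and Szemerédi's theorems*, J. Amer. Math. Soc. 9 (1996).

[CDM] C. Cabezas, S. Donoso, A. Maass, *Directional dynamical cubes for minimal $\mathbb Z^d$-systems*, Ergodic Theory Dynam. Systems 40 (2020).

[CS] F. Cai, S. Shao, *Topological characteristic factors and independence along arithmetic progressions*, arXiv:2002.10963.

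[DKS] S. Donoso, A. Koutsogiannis, W. Sun, *Joint transitivity for linear iterates*, arXiv:2404.07876.

[DS] S. Donoso, W. Sun, *Dynamical cubes and a criteria for systems having product extensions*, J. Mod. Dyn. 9 (2015).

[FK] N. Frantzikinakis, B. Kuca, *Joint ergodicity for commuting transformations and applications to polynomial sequences*, Invent. Math. 239 (2025).

[G] E. Glasner, *Topological ergodic decompositions and applications to products of powers of a minimal transformation*, J. Anal. Math. 64 (1994).

[GGY] E. Glasner, Y. Gutman, X. Ye, *Higher order regionally proximal equivalence relations for general minimal group actions*, Adv. Math. 333 (2018).

[GHSWY] E. Glasner, W. Huang, S. Shao, B. Weiss, X. Ye, *Topological characteristic factors and nilsystems*, arXiv:2006.12385.

[GMV] Y. Gutman, F. Manners, P. Varjú, *The structure theory of nilspaces III*, Adv. Math. 365 (2020).

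[H] B. Host, *Ergodic seminorms for commuting transformations and applications*, Studia Math. 195 (2009).

[HKM] B. Host, B. Kra, A. Maass, *Nilsequences and a structure theorem for topological dynamical systems*, Adv. Math. 224 (2010).

[HSY] W. Huang, S. Shao, X. Ye, *Topological dynamical systems induced by polynomials and combinatorial consequences*, arXiv:2301.07873.

[KKS] A. Koutsogiannis, B. Kuca, W. Sun, *Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials*, arXiv:2607.29368.

[L] A. Leibman, *Pointwise convergence of ergodic averages for polynomial actions of $\mathbb Z^d$ by translations on a nilmanifold*, Ergodic Theory Dynam. Systems 25 (2005).

[Q] J. Qiu, *Polynomial orbits in totally minimal systems*, arXiv:2202.08782.

[QXYY] J. Qiu, H. Xu, X. Ye, J. Yu, *Saturation of product systems and applications* (2025), Theorem A, as quoted in [WY].

[SY] S. Shao, X. Ye, *Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence*, Adv. Math. 231 (2012).

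[TZ] T. Tao, T. Ziegler, *Concatenation theorems for anti-Gowers-uniform functions and Host–Kra characteristic factors*, Discrete Anal. (2016).

[WY] Q. Wu, J. Yu, *Saturation for product systems of polynomials*, arXiv:2605.24529.

[YY] X. Ye, J. Yu, *A refined saturation theorem for polynomials and applications*, arXiv:2405.11251.
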